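\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb R}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Inscribing a regular octahedron into an arbitrary convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the boundary of every convex body in $\R^3$, with no regularity assumed, contains the six vertices of a regular octahedron. This solves a problem from the book of Klee and Wagon. The result extends to a one-parameter family of triangular antiprisms. In higher prime power dimensions we weaken the known sufficient condition for a convex body to have an inscribed regular crosspolytope.
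\end{abstract}

\maketitle

\section{Introduction}

A polytope is \emph{inscribed} into a convex set if all its vertices belong to the boundary of the set. Inscribed squares of plane curves have been studied since the papers of Emch~\cite{emch1913} and Schnirelmann~\cite{shn1944}, see the survey~\cite{mat2014}. The corresponding question in space is Problem~11.5 of~\cite{kleewa1991}: does every convex body in $\R^3$ have an inscribed regular octahedron?

An early paper on this question is due to Pucci~\cite{pucci1956}. It asserts that one can inscribe an octahedron with any prescribed orthogonal directions of the diagonals. Hadwiger, Larman and Mani~\cite{hlm1978} showed that this assertion fails for non-smooth bodies, see also~\cite{sau2021}. For smooth bodies the problem was solved by Makeev~\cite{mak2001,mak2003}. Karasev extended the solution to regular crosspolytopes in $\R^d$, for $d$ an odd prime power in~\cite{kar2009} and for $d$ a power of two in~\cite{kar2010}.

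When a non-smooth body is approximated by smooth ones, the inscribed crosspolytopes may shrink to a point. In~\cite{kar2009} this is prevented by the following hypothesis, and the question whether it can be dropped is left open.

\begin{defn}
A convex body $K\subset\R^d$ is \emph{non-angular} if, whenever $d$ pairwise orthogonal lines pass through a point of $\partial K$, one of them meets $\inte K$.
\end{defn}

The closest result to ours is that of Akopyan and Karasev~\cite{akokar2013}. They inscribed a regular octahedron into every simple polytope in $\R^3$, and more generally into every polytope whose non-simple solid angles do not fit into the solid angle of a regular tetrahedron. To our knowledge the problem has remained open even for general polytopes. Our main result settles it.

\begin{thm}
\label{regular}
Every convex body $K\subset\R^3$ has an inscribed regular octahedron.
\end{thm}

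This is the case $\gamma=0$ of a stronger statement.

\begin{thm}
\label{antiprism}
Let $e_1,e_2,e_3\in\R^3$ be unit vectors with $\langle e_i,e_j\rangle=\gamma$ for $i\ne j$, where $0\le\gamma<1$, and let $C$ be the convex hull of $\pm e_1,\pm e_2,\pm e_3$. Then every convex body $K\subset\R^3$ has an inscribed octahedron $x+r\rho C$ with $r>0$, $x\in\R^3$, $\rho\in SO(3)$. Moreover, the set of all such triples $(r,x,\rho)$ contains a compact connected subset with more than one point.
\end{thm}

The method of~\cite{akokar2013} does not cover $\gamma>0$ even for simple polytopes. In higher dimensions we do not remove the hypothesis on $K$, but a short argument relaxes it.

\begin{defn}
Call a convex body $K\subset\R^d$ \emph{blunt} if for every $o\in\partial K$ and every orthonormal base there is a vector $y\in K-o$ whose coordinates in this base satisfy $|y_i|>\sum_{j\ne i}|y_j|$ for some $i$.
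\end{defn}

Every non-angular body is blunt, since $y$ can then be taken on a coordinate axis. The converse is false, see Section~\ref{higher}.

\begin{thm}
\label{blunt}
If $d\ge 3$ is a prime power, then every blunt convex body in $\R^d$ has an inscribed regular crosspolytope.
\end{thm}

Let us say which parts of the proof of Theorem~\ref{antiprism} are borrowed. The obstruction modulo~$3$ is the one from~\cite{mak2003,kar2009}. The idea of localizing it at singular points of $\partial K$ and passing to tangent cones comes from~\cite{akokar2013}. Cutting the configuration space at a fixed small size was used for squares in~\cite{mat2009}. The new step is the proof that a tangent cone never absorbs the obstruction. If it did, a mountain climbing argument would give two octahedra, inscribed into one convex cone, that differ by a half-turn and a translation. We show that such a pair cannot exist, by counting the turns of a chord of a plane convex curve.

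\section{Reduction to two topological facts}
\label{reduction}

Let $v$ be the unit vector in the direction of $e_1+e_2+e_3$. The rotation $\omega$ by $2\pi/3$ about $v$ permutes the vectors $e_i$ cyclically. It generates a group $G\cong Z_3$.

Assume that $0\in\inte K$, and let $g_0$ be the Minkowski functional of $K$. Fix a unit vector $a$ and put
$$
q(x)=|x|^2+\langle x,a\rangle^2,\qquad g_1=\sqrt q,\qquad g_t=(1-t)g_0+tg_1\quad (0\le t\le 1).
$$
The functions $g_t$ are convex and positively homogeneous. The bodies $\{g_t\le 1\}$ deform $K$ into an ellipsoid of revolution. Choose $M$ so that all of them lie in the open ball of radius $M$ about the origin. For $0<\delta<1/2$ consider the space
$$
X=[0,1]\times[\delta,M]\times\R^3\times SO(3)
$$
and the map
$$
f:X\to\R^6,\qquad f(t,r,x,\rho)=\bigl(g_t(x\pm r\rho e_i)-1\bigr)_{i=1,2,3}.
$$
The group $G$ acts freely on $X$ by $\rho\mapsto\rho\omega$. It acts on $\R^6$ by permuting the coordinates, and $f$ is equivariant. Outside a compact set we have $|f|\ge 1$, and there are no zeros with $r=M$. The zeros with $t=0$ are the octahedra that we are looking for.

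Denote by $Z_\delta$ the set of zeros of $f$ with $r=\delta$, and by $Y_\delta$ the set of zeros with $t=0$ or $r=\delta$.

\begin{lem}
\label{invariant}
Some connected component of $Y_\delta$ is $G$-invariant.
\end{lem}

\begin{lem}
\label{small}
If $\delta$ is small enough, then $Z_\delta$ has no nonempty connected $G$-invariant subset.
\end{lem}

These two facts imply Theorem~\ref{antiprism}. Take a small $\delta$ and a component $N$ given by Lemma~\ref{invariant}. It is compact, and it has more than one point because the action is free. By Lemma~\ref{small} its relatively open subset $N\setminus Z_\delta$ is nonempty, and $t=0$ on this subset. Finally, every nonempty open subset of a nondegenerate continuum contains a nondegenerate continuum, see~\cite[Ch.~V]{nad1992}.

\section{Calculating the obstruction}
\label{obstruction}

Here we prove Lemma~\ref{invariant}. Let $\mu:H_1(X/G;\mathbb Z)\to G\cong Z_3$ be the monodromy of the covering $X\to X/G$. Since $G$ has odd order, $f$ is a section of an oriented vector bundle of rank $6$ over the oriented $8$-dimensional manifold with corners $X/G$.

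We begin with the face $t=1$. Write $q(\cdot,\cdot)$ for the bilinear form of $q$, and put $h=\rho^{-1}a\in S^2$. The equations $q(x\pm r\rho e_i)=1$ are equivalent to
$$
q(x,\rho e_i)=0,\qquad q(x)+r^2\bigl(1+\langle h,e_i\rangle^2\bigr)=1\qquad (i=1,2,3).
$$
So $x=0$, the three numbers $|\langle h,e_i\rangle|$ are equal, and $r\in[1/\sqrt2,1]$ is determined by $h$. There are eight such points $h$, one for each choice of the signs of $\langle h,e_i\rangle$. The zeros form the eight corresponding fibers of the circle bundle $SO(3)\to S^2$, $\rho\mapsto h$.

At a zero the derivative of the system in the variables $x$ and $(r,h)$ is block diagonal. The determinant of the first block is nonzero, and its sign does not depend on $\rho$. The second block is nondegenerate as well. Indeed, the derivative in $r$ is a nonzero multiple of $(1,1,1)$. The map $y\mapsto(\langle y,e_i\rangle^2)_i$ is a local diffeomorphism of $\R^3$ at $h$ that sends the radial direction to the direction of $(1,1,1)$. Hence it sends $T_hS^2$ onto a complement of this direction. Thus $f$ is transversal to zero on this face.

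Six of the circles are permuted freely by $G$, so $\mu$ vanishes on their images in $X/G$. The circles over $h=v$ and $h=-v$ are invariant. Orient all fibers by the left action of the rotations about $a$. The rotation by $2\pi/3$ about $a$ takes $\rho$ to $\rho\omega$ if $h=v$, and to $\rho\omega^{-1}$ if $h=-v$. So with the fiber orientations the two circles have opposite nonzero monodromies. On the other hand, the second block of equations is unchanged by the map $h\mapsto -h$, which reverses the orientation of $S^2$. So the orientation of the zero set agrees with the fiber orientation on exactly one of the two circles. Therefore $\mu$ takes the value $\pm2\ne0$ on the oriented zero set of the face $t=1$.

Now suppose that no component of $Y_\delta$ is invariant. Then every component is disjoint from its two other translates. A component of a compact metric space is the intersection of its open-and-closed neighborhoods. Hence $Y_\delta$ is covered by finitely many relatively open-and-closed sets $U_1,\dots,U_n$, each disjoint from its other translates. The union of the sets $U_k\setminus G(U_1\cup\dots\cup U_{k-1})$ is open and closed in $Y_\delta$ and meets every orbit exactly once. It follows that the covering $X\to X/G$ is trivial over $V/G$ for some invariant neighborhood $V$ of $Y_\delta$.

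Approximate $f$ uniformly by a smooth equivariant map that is transversal to zero on $X$ and on all its faces. On the face $t=1$ keep $f$ unchanged near its zeros. If the approximation is close enough, then no new zeros appear on the faces $t=1$ and $r=M$, and the zeros on the faces $t=0$ and $r=\delta$ stay in $V$. The zero set in $X/G$ is then a compact oriented surface. Its boundary consists of the circles computed above and of closed curves in $V/G$, on which $\mu$ vanishes. So $\mu$ is nonzero on the boundary of a surface, which is impossible.

\section{Inscribing into a cone}
\label{cones}

The first lemma is close to the description of solid angles in~\cite{akokar2013}. Let $(e_1,e_2,e_3)$ be any base, and let $C$ be the convex hull of the vectors $\pm e_i$. We write $y_1,y_2,y_3$ for the coordinates of $y$ in this base, and $\{i,j,k\}=\{1,2,3\}$.

\begin{lem}
\label{orthant}
For each vertex $w$ of $C$, let $\phi_w$ be a nonzero linear function that attains its minimum over $C$ at $w$.

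{\rm(a)} If $\phi_w(y)>0$ for all six $w$, then $|y_i|<|y_j|+|y_k|$ for all $i$. The set of all such $y$ lies in one open orthant.

{\rm(b)} Suppose that $c$ has positive coordinates and $\phi_{e_i}(c)>0$ for $i=1,2,3$. If $\phi_{e_i}(y)\ge0$ for $i=1,2,3$, then the coordinates of $y$ are nonnegative.
\end{lem}

\begin{proof}
Normalize $\phi_w(w)=-1$. Then $|\phi_w|\le1$ on $C$, so
\begin{equation}
\label{support}
\phi_{\pm e_i}(y)\le\mp y_i+\sum_{l\ne i}|y_l|.
\end{equation}
This gives the inequalities in (a). They do not allow a zero coordinate, and the set in question is convex, so it lies in one open orthant.

In (b), the three functions $\phi_{e_i}$ are positive on the segment $[c,y)$. If $y$ has a negative coordinate, then this segment contains a point $y'$ with nonnegative coordinates, one of which is zero, say $y'_3=0$. Now~\eqref{support} gives $y'_1<y'_2<y'_1$, which is absurd.
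\end{proof}

Let $A\ne\R^3$ be a closed convex cone with apex at the origin, and let $c+C$ be inscribed into $A$. Then $c\in\inte A$. For each vertex $w$ choose a nonzero linear function $\phi_w$ that is nonnegative on $A$ and vanishes at $c+w$. Lemma~\ref{orthant} applies to these functions. So $\inte A$ lies in an open orthant, $A$ contains no line, and $|c_i|<|c_j|+|c_k|$.

\begin{defn}
We say that $c+C$ is \emph{positively inscribed} into $A$, with respect to the base $(e_i)$, if this orthant is the positive one.
\end{defn}

By a \emph{half-turn} we mean a rotation by $\pi$. The next lemma is the key step.

\begin{lem}
\label{halfturn}
Suppose that $\langle e_i,e_j\rangle\ge0$ for all $i,j$, and let $S$ be a half-turn. Then two octahedra $c+C$ and $c'+SC$ cannot be positively inscribed into the same cone $A$, with respect to the bases $(e_i)$ and $(Se_i)$.
\end{lem}

\begin{proof}
Assume that they are. We may replace $A$ with the cone generated by the twelve vertices, since both octahedra remain positively inscribed.

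Take $m\in\inte A$ and write $m=\sum\alpha_ie_i=\sum\alpha'_iSe_i$ with positive coefficients. The vector $m+Sm=\sum(\alpha_i+\alpha'_i)e_i$ spans the axis of $S$. Let $z$ be the unit vector in its direction. It has positive coordinates in both bases, and $\langle e_i,z\rangle>0$ by the assumption on the inner products. For every $w$ we have $-Sw=w-2\langle w,z\rangle z$.

List the vertices of $C$ in the order
$$
(w_0,\dots,w_5)=(e_1,\,-e_3,\,e_2,\,-e_1,\,e_3,\,-e_2),
$$
with indices modulo $6$, and put
$$
p_j=c+w_j,\qquad p'_j=c'-Sw_j=c'+Sw_{j+3}.
$$
Modulo $c$, each $w_j$ is a positive combination of $w_{j-1}$ and $w_{j+1}$. Hence $p_0,\dots,p_5$ lie on distinct rays of $\partial A$ and go around $A$ in this order. The direction is given by the sign of $\det(c,p_0,p_2)=c_3\det(e_1,e_2,e_3)$. The same applies to $p'_0,\dots,p'_5$, and the direction is the same because $\det S=1$. With $b=c'-c$ we have
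\begin{equation}
\label{chords}
b_j:=p'_j-p_j=b-\kappa_jz,\qquad \kappa_j=2\langle w_j,z\rangle,\qquad (-1)^j\kappa_j>0.
\end{equation}

Suppose first that $b=\beta z$. Interchanging the two octahedra if necessary, assume that $\beta\le0$. For even $j$ the vector $b_j$ is then a negative multiple of $z$, while $\phi_{w_j}(b_j)=\phi_{w_j}(p'_j)\ge0$. By Lemma~\ref{orthant}(b) the coordinates of $-z$ are nonnegative, a contradiction.

So $b$ and $z$ span a plane $\Pi$, the kernel of a linear function $\lambda$. Call the directions of $b$ and $z$ \emph{critical}. They divide the projective line of directions in $\Pi$ into two open arcs. By~\eqref{chords}, the direction of $b_j$ lies in one arc for even $j$ and in the other arc for odd $j$. Thus \emph{to pass from the direction of $b_j$ to that of $b_{j+1}$ one has to cross a critical direction}.

We have $\lambda(p_j)=\lambda(p'_j)$. Split the indices into the sets $J_+$, $J_0$, $J_-$ according to the sign of this number. For $j\in J_\pm$ the points $p_j/|\lambda(p_j)|$ and $p'_j/|\lambda(p_j)|$ are the distinct ends of a chord of the plane convex set $D_\pm=A\cap\{\lambda=\pm1\}$. This chord is parallel to $b_j$.

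Recall that when one end of a chord moves along the boundary of a plane convex set, the line of the chord turns monotonically in the same direction. At a moment when the ends meet, it turns through support lines. If the set is bounded and each end makes one full circuit, the line turns by $2\pi$. If the set is unbounded and contains no line, the line turns by at most $\pi$ in total. There are three possible positions of $\Pi$.

\smallskip
\emph{Case 1: $\Pi\cap A=\{0\}$.} We may assume that $\lambda>0$ on $A\setminus\{0\}$, so that $D_+$ is bounded. Move the ends of the chord forward from position $0$ to position $1$, then to position $2$, and so on, back to position $0$. Each end makes one circuit, so the line crosses the critical directions four times. But six crossings are needed.

\smallskip
\emph{Case 2: $\Pi$ supports $A$ along a nonzero face.} We may assume that $\lambda\ge0$ on $A$. The face contains a generator of $A$, so $J_0$ is a nonempty block of consecutive indices.

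This block cannot contain three indices $j-1,j,j+1$. Suppose that it does. If $j$ is odd, then $\Pi$ contains three points of the form $c+e_i$, $c-e_k$, $c+e_l$, with $\{i,k,l\}=\{1,2,3\}$. The plane through these points contains the origin only if $c_k=c_i+c_l+1$, whereas $c_k<c_i+c_l$. If $j$ is even, the same argument applies to $p'_{j-1},p'_j,p'_{j+1}$ and the base $(Se_i)$.

Hence $J_+$ consists of at least four consecutive indices. As we go through them, starting after the block $J_0$, both ends of the chord move forward along the boundary of the unbounded set $D_+$. The line turns by at most $\pi$ and crosses the critical directions at most twice. But three crossings are needed.

\smallskip
\emph{Case 3: $\Pi$ meets $\inte A$.} Now both $J_+$ and $J_-$ are nonempty. Choose linear coordinates $(\xi,\lambda,\eta)$ such that $(0,0,1)\in\Pi\cap\inte A$. Then $A=\{\eta\ge F(\xi,\lambda)\}$ for a finite, convex, positively homogeneous function $F$. A line parallel to the $\eta$-axis meets $\partial A$ only once, so every $b_j$ has a finite slope $\sigma_j$ in the $(\xi,\eta)$-plane $\Pi$.

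Choose the sign of $\xi$ so that the cyclic order on $\partial A$ is as follows: the ray $L_-$ over $(-1,0)$, the part $\lambda>0$, the ray $L_+$ over $(1,0)$, the part $\lambda<0$. For $j\in J_\pm$ the number $\sigma_j$ is the slope of a chord of the graph of the convex function $F(\cdot,\pm1)$. So it lies between the slope $-F(-1,0)$ of $L_-$ and the slope $F(1,0)$ of $L_+$. Along $J_+$ both ends of the chord move towards larger $\xi$, so $\sigma_j$ does not decrease. Along $J_-$ they move towards smaller $\xi$, so $\sigma_j$ does not increase. If an index $j\in J_0$ comes after $J_+$ and before $J_-$, then both $p_j$ and $p'_j$ lie on $L_+$, and $\sigma_j=F(1,0)$. If it comes after $J_-$ and before $J_+$, then both lie on $L_-$, and $\sigma_j=-F(-1,0)$.

Thus the cyclic sequence $(\sigma_j)$ goes up once and down once. It crosses each of the two critical directions at most twice. Again six crossings are needed.
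\end{proof}

\section{Removing the small octahedra}
\label{removing}

Here we prove Lemma~\ref{small}, with $C$ as in Theorem~\ref{antiprism}. Suppose that $\delta_n\to0$ and that each $Z_{\delta_n}$ contains a nonempty connected invariant set. This set lies in one component of the open subset $\{|f|<\delta_n^2\}$ of the face $r=\delta_n$. The component is invariant and path connected. So there is a path
$$
\Gamma_n(s)=\bigl(t(s),x(s),\rho(s)\bigr),\qquad s\in\R,
$$
along which $|f|<\delta_n^2$ and
$$
t(s+1)=t(s),\qquad x(s+1)=x(s),\qquad \rho(s+1)=\rho(s)\omega .
$$
We omit the index $n$ from the components of the path, and we pass to subsequences freely. Along $\Gamma_n$ we have $g_t(x)=1+O(\delta_n)$. So we may assume that $t(0)$ converges and that $x(0)$ converges to a positive multiple of $-m$, for some unit vector $m$.

Let $o_t=-m/g_t(-m)$ be the point where the ray through $-m$ meets the surface $\{g_t=1\}$. Let $g'_t(y)$ be the one-sided derivative of $g_t$ at $-m$ along $y$. By homogeneity it is also the derivative at $o_t$. The tangent cone at $o_t$ is
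$$
A_t=\{y: g'_t(y)\le0\}.
$$
Since $g'_t$ is convex and $g'_t(m)<0<g'_t(-m)$, we have $m\in\inte A_t$, $A_t\ne\R^3$ and $\partial A_t=\{g'_t=0\}$. If $t_n\to t$, $\epsilon_n\to+0$ and $y_n\to y$, then
\begin{equation}
\label{blowup}
\frac{g_{t_n}(o_{t_n}+\epsilon_ny_n)-1}{\epsilon_n}\longrightarrow g'_t(y).
\end{equation}
To see this, treat the two Lipschitz homogeneous functions $g_0$ and $g_1$ separately, using that all the points $o_{t_n}$ lie on one ray.

\begin{lem}
\label{limit}
Let $(t_n,x_n,\rho_n)$ be points of the paths $\Gamma_n$ such that $x_n-o_{t_n}\to0$. Then the vectors $c_n=(x_n-o_{t_n})/\delta_n$ are bounded. For every limit point $(t,c,\rho)$ of $(t_n,c_n,\rho_n)$, the octahedron $c+\rho C$ is inscribed into $A_t$.
\end{lem}

\begin{proof}
The second claim follows from~\eqref{blowup} with $\epsilon_n=\delta_n$. To prove the first one, put $\ell_n=|x_n-o_{t_n}|$ and suppose that $\ell_n/\delta_n\to\infty$. We may assume that $t_n\to t$, $\rho_n\to\rho$ and $(x_n-o_{t_n})/\ell_n\to u$, where $|u|=1$. Then~\eqref{blowup} with $\epsilon_n=\ell_n$ gives $g'_t(u)=0$.

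Fix a vertex $w$ of $C$. Let $\nu_n$ be a subgradient of $g_{t_n}$ at the point $y_n=x_n+\delta_n\rho_nw$. The subgradients are bounded, so we may assume that they converge to a subgradient $\nu_w$ of $g_t$ at $o_t$. Then $\nu_w(m)=-g_t(-m)<0$ and $\nu_w(u)\le g'_t(u)=0$. We also have
$$
\nu_n(o_{t_n}-y_n)\le 1-g_{t_n}(y_n)\le\delta_n^2 .
$$
Dividing by $\ell_n$ gives $\nu_w(u)\ge0$ in the limit, so $\nu_w(u)=0$. For any other vertex $w'$ the subgradient inequality gives $\nu_n(\delta_n\rho_n(w'-w))\le2\delta_n^2$, and therefore $\nu_w(\rho w')\le\nu_w(\rho w)$.

So the six functions $-\nu_w$ satisfy the assumption of Lemma~\ref{orthant} for the octahedron $\rho C$, and they are all positive on the line $m+\R u$. This contradicts part (a) of that lemma, because an orthant contains no line.
\end{proof}

Let $M_n$ be the maximum of $|x(s)-o_{t(s)}|$ along $\Gamma_n$. We claim that $M_n=O(\delta_n)$. At $s=0$ this distance is $O(\delta_n)$ by Lemma~\ref{limit}. If $M_n/\delta_n\to\infty$ along a subsequence, then by continuity the distance takes the value $\min(M_n,\sqrt{\delta_n})$ somewhere on $\Gamma_n$, which contradicts Lemma~\ref{limit}. So Lemma~\ref{limit} applies to any choice of points on the paths.

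It follows that for large $n$ and all $s$ the vector $m$ has nonzero coordinates in the base $(\rho(s)e_i)$. Otherwise we would get in the limit an octahedron inscribed into some $A_t$ for which $m\in\inte A_t$ has a zero coordinate, contrary to Section~\ref{cones}. So the signs of the three coordinates do not depend on $s$. The shift $s\mapsto s+1$ permutes the base cyclically, hence the three signs coincide. Replacing every $e_i$ with $-e_i$, and $v$ with $-v$, if necessary, we assume that the coordinates are positive.

\begin{lem}
\label{pair}
For every large $n$ there are $s,s'$ such that $t(s)=t(s')$ and $\rho(s')\rho(s)^{-1}$ is a half-turn.
\end{lem}

\begin{proof}
The unit vector $h(s)=\rho(s)^{-1}m$ is a positive combination of the $e_i$, so it makes an acute angle with $v$. Let $T(h)$ be the rotation by the smallest angle that takes $h$ to $v$, and let $R_\theta$ be the rotation by $\theta$ about $v$. Fix $\rho_0\in SO(3)$ with $\rho_0v=m$. Then
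$$
\rho(s)=\rho_0R_{\theta(s)}T(h(s))
$$
for a continuous function $\theta:\R\to\R$. Since $T(h)\omega=\omega T(\omega^{-1}h)$, the difference $\theta(s+1)-\theta(s)$ is a constant congruent to $\pm2\pi/3$ modulo $2\pi$. Hence
\begin{equation}
\label{winding}
|\theta(s+3)-\theta(s)|\ge2\pi .
\end{equation}

Represent $T(h(s))$ by the unit quaternion $\tau(s)$ with real part greater than $\cos(\pi/4)$. Any two such quaternions have a positive inner product in $\R^4$. Put
$$
Q(s)=\Bigl(\cos\frac{\theta(s)}2+v\sin\frac{\theta(s)}2\Bigr)\tau(s).
$$
This quaternion represents $\rho_0^{-1}\rho(s)$. Therefore $\rho(s')\rho(s)^{-1}$ is a half-turn if and only if $\langle Q(s),Q(s')\rangle=0$. This inner product equals $1$ when $s=s'$. It equals $-\langle\tau(s),\tau(s')\rangle<0$ when $|\theta(s)-\theta(s')|=2\pi$.

Now we use the classical mountain climbing argument. Let the periodic function $t$ attain its minimum at $s_0$ and its maximum at $s_1\in(s_0,s_0+1]$. On the rectangle
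$$
s_0\le s\le s_1,\qquad s_1-3\le s'\le s_0
$$
consider the function $\Delta=t(s)-t(s')$. It vanishes at the opposite corners $P=(s_0,s_0)$ and $P'=(s_1,s_1-3)$. It is nonpositive on one of the two boundary arcs between these corners and nonnegative on the other.

The corners $P$ and $P'$ belong to one component of the zero set of $\Delta$. Otherwise this zero set splits into two disjoint compact parts that separate $P$ from $P'$. Take a continuous function $\chi$ on the rectangle that equals $1$ on one part and $-1$ on the other. The map $(\Delta,\chi)$ has no zeros, yet its winding number along the boundary is $\pm1$, which is impossible.

On this component $|\theta(s)-\theta(s')|$ takes the value $0$ at $P$, and by~\eqref{winding} a value at least $2\pi$ at $P'$. So it takes the value $2\pi$. Thus $\langle Q(s),Q(s')\rangle$ takes both signs on a connected set where $\Delta=0$, and it must vanish somewhere on that set.
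\end{proof}

Choose such a pair of points on each path $\Gamma_n$ and pass to the limit by Lemma~\ref{limit}. We obtain two octahedra $c+\rho C$ and $c'+\rho'C$ that are inscribed into the same cone $A_t$, and $S=\rho'\rho^{-1}$ is a half-turn. The vector $m\in\inte A_t$ has nonnegative coordinates in the bases $(\rho e_i)$ and $(S\rho e_i)$, so both octahedra are positively inscribed. Since $\gamma\ge0$, this contradicts Lemma~\ref{halfturn}. The proof of Lemma~\ref{small}, and with it of Theorems~\ref{regular} and~\ref{antiprism}, is complete.

\section{The case of higher dimension}
\label{higher}

To prove Theorem~\ref{blunt} we use the following result of Karasev~\cite{kar2009,kar2010}: if $d\ge3$ is a prime power, then every smooth convex body in $\R^d$ has an inscribed regular crosspolytope.

Take smooth convex bodies $K_n\to K$ and regular crosspolytopes inscribed into them. Passing to a subsequence, assume that their centers tend to a point $o$, their orthonormal frames tend to $(e_1,\dots,e_d)$, and their sizes converge. If the limit size is positive, we are done.

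Otherwise $o\in\partial K$. We may assume that the inner unit normals of $K_n$ at the $2d$ vertices converge. Their limits define nonzero linear functions $\phi_{\pm e_i}$ that are nonnegative on $K-o$. Each $\phi_w$ attains its minimum over the convex hull of $\pm e_1,\dots,\pm e_d$ at $w$. Inequality~\eqref{support} holds in any dimension with the same proof. So $|y_i|\le\sum_{j\ne i}|y_j|$ for all $i$ and all $y\in K-o$, and $K$ is not blunt. This proves the theorem.

Let us compare the two hypotheses. Every direction is within the angle $\arccos(1/\sqrt d)$ of some vector $\pm e_i$. The region $y_i>\sum_{j\ne i}|y_j|$ contains the open circular cone of half-angle $\arcsin(1/\sqrt d)$ about $e_i$. Hence $K$ is blunt if each of its tangent cones contains a circular cone of half-angle greater than
$$
\arccos\frac1{\sqrt d}-\arcsin\frac1{\sqrt d}.
$$
In contrast, a single circular tangent cone of half-angle at most $\arccos(1/\sqrt d)$ violates non-angularity. For $d=5$ these two thresholds are about $37^\circ$ and $63^\circ$.

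\section{Conclusion}

The proof of Lemma~\ref{halfturn} relies on the cyclic order of the boundary rays of a cone, so it is specific to $\R^3$. We do not know whether all convex bodies in $\R^d$, $d\ge4$, have inscribed regular crosspolytopes. For $d$ not a prime power we have no answer even for smooth bodies. The assumption $\gamma\ge0$ was used only to get $\langle e_i,z\rangle>0$ in Lemma~\ref{halfturn}, and we leave open whether Theorem~\ref{antiprism} holds for the flat antiprisms with $-1/2<\gamma<0$.

\end{document}
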